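\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\ql}{\mathbf{1}}
\newcommand{\ve}{\varepsilon}
\newcommand{\bh}{\overline{h}}
\newcommand{\bH}{\overline{H}}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{koro}[thm]{Corollary}
\newtheorem{defi}[thm]{Definition}
\newtheorem{ass}{Assumption}
\theoremstyle{definition}
\newtheorem{eks}[thm]{Example}
\newtheorem{rem}{Remark}

\title{The Sharp Memory Threshold for Stability of\\ Age Dependent Hawkes Processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Age dependent Hawkes processes with a refractory period are known to be stable, however strong the interactions, if the weight functions have a finite first moment. We determine how far this condition can be relaxed. Let $\bH$ be the integrated tail of the decreasing envelope of the weights. Put $p=1$ for Lipschitz rate functions, and $p=2$ if their square roots are Lipschitz as well. If
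$$\liminf_{T\to\infty}\frac1{\log T}\int_0^T\bH(t)^p\,dt=0,$$
then there is a unique stationary process, it is a functional of the driving Poisson measures, and it attracts every process with a vanishing initial signal. For both values of $p$ we construct a single neuron with $\int_0^T\bH^p=O(\log T)$ and two stationary regimes. The critical decay of the weights is therefore $t^{-2}$ in the first class of rate functions and $t^{-3/2}$ in the second.
\end{abstract}

\section{Introduction}

A neuron that has just fired cannot fire again for a few milliseconds, and yet its activity may depend on what happened in the network much longer ago. Effects of the second kind are often described by weights that decay like a power of the elapsed time. How slowly may the weights decay before the network ceases to forget its initial condition? We study this question for the age dependent Hawkes processes of Chevallier \cite{chevallier}, which also account for the first effect.

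Informally, the model is a family of counting processes $Z^1,\dots,Z^N$ with conditional intensities $\lambda^i_t=\psi^i(X^i_t,A^i_t)$, built from three objects.

\textbf{The Age Process} $A^i_t$ measures how long unit $i$ has been silent.

\textbf{The Memory Process} $X^i_t$ is a sum over the earlier jumps in the network. A jump of unit $j$ at time $s$ enters it with the weight $h_{ij}(t-s)$, of either sign.

\textbf{The Rate Function} $\psi^i$ is Lipschitz in the memory. It is bounded at small ages, which is how refractoriness enters the model.

For processes without age, Br\'emaud and Massouli\'e \cite{bm} proved stability in two situations: when the interactions are subcritical, and when the rate is bounded and the weight function has a finite first moment. Raad, Ditlevsen and L\"ocherbach \cite{rdl} showed that in the second situation it suffices to bound the rate shortly after each jump. Their stability theorem keeps the first moment condition, and it asks for a decreasing envelope of the weights in $\mathcal L^1\cap\mathcal L^2$. Raad \cite{raad} obtained renewal times and moments of coupling times under stronger moment conditions. Karabash \cite{karabash} weakened the Lipschitz condition in the subcritical case, and Robert and Vignoud \cite{rv} proved existence for continuous rates. We know of no earlier uniqueness theorem that allows both arbitrarily strong interactions and an infinite first moment.

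In Section \ref{sec:stab} we prove such a result, Theorem \ref{Stab}, which contains the stability theorem of \cite{rdl}. With no further condition on the rates, it covers all weights that are $o(t^{-2})$. If $\sqrt{\psi^i}$ is Lipschitz in the memory, as for logistic and softplus rates, it covers all weights that are $o(t^{-3/2})$. This applies also to the bounded processes of \cite{bm}, provided $\psi^i(0)>0$.

The exponent $3/2$ has a counterpart for chains with complete connections on a finite alphabet. For these, Johansson and \"Oberg \cite{jo} proved uniqueness under square summable variations. Johansson, \"Oberg and Pollicott \cite{jop}, building also on Berbee \cite{berbee}, reached variations of order $o(n^{-1/2})$; see \cite{bcjo,gt} for refinements. We take from \cite{jop} the idea of coupling whole blocks by means of Hellinger integrals. These results require strictly positive transition probabilities, and they concern laws. In order to construct the stationary process from the given Poisson measures, as in \cite{rdl}, we need a further step. We show that a local perturbation changes only finitely many jumps on average, by a finite-size criterion in the spirit of Dobrushin and Shlosman \cite{ds}. This gives a variance bound, and the variance bound gives pathwise uniqueness.

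In Section \ref{sec:coex} we show that both conditions are sharp (Theorem \ref{Coex} and Corollary \ref{iff}). In particular, the first moment condition of \cite{rdl} cannot simply be dropped. Weights on widely separated scales have been used to produce non-uniqueness in discrete time by Bramson and Kalikow \cite{bk} and Hulse \cite{hulse}, and the exponent of \cite{jo} was shown to be optimal in \cite{bhs}. Our mechanism is different and relies on the age. It also differs from the critical linear processes of \cite{bm2}, which have neither refractoriness nor spontaneous jumps.

The Appendix contains a compactness argument and two general facts used in the couplings.

\subsection*{Notation, Definitions and Core Assumptions}

We write $|v|$ for the $1$-norm of a vector and $|Z|=\sum_iZ^i$ for a vector of measures. Shifts are denoted by $\theta^tZ(B)=Z(t+B)$. The letter $C$ stands for constants that depend only on the parameters of the model and may change from line to line. We use the following objects.
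\begin{itemize}
\item[$\pi\;\vert$] $\pi=(\pi^i)_{i\le N}$ are independent Poisson random measures (PRMs) on $\R\times\R_+$ with Lebesgue intensity. They are PRMs with respect to a filtration $(\mathcal F_t)$, which may be larger than their own.
\item[$h\;\vert$] The weight functions $h_{ij}:\R_+\to\R$ are integrable. We put $h=\sum_{i,j}|h_{ij}|$.
\item[$\psi\;\vert$] The rate functions $\psi^i:\R\times\R_+\to\R_+$ are measurable, and for some $L$,
$$|\psi^i(x,a)-\psi^i(x',a)|\le L|x-x'|,\qquad \psi^i(x,a)\le L(1+|x|).$$
\item[$R\;\vert$] The initial signal $R=(R^i)_{i\le N}$ and the initial ages are $\mathcal F_0$-measurable, and $R$ has locally integrable paths on $\R_+$.
\end{itemize}

\begin{defi}[The age dependent Hawkes process]
A process on $\R_+$ is an adapted family $Z=(Z^i)_{i\le N}$ of locally finite point processes such that
$$Z^i(dt)=\pi^i\big(dt,[0,\psi^i(X^i_t,A^i_t)]\big),\qquad X^i_t=R^i_t+\sum_j\int_{(0,t)}h_{ij}(t-s)Z^j(ds).$$
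Here $A^i_t$ is the time since the last jump of $Z^i$ strictly before $t$, or $A^i_0+t$ if there is none. A process on $\R$ is defined in the same way, with $R=0$, integrals over $(-\infty,t)$ and finite ages. It is called stationary if $(Z,\pi)$ is stationary. It is called compatible to $\pi$ if there is a measurable map $\Phi$ such that for every $t$, almost surely, $(\theta^tZ)_{|\R_-}=\Phi((\theta^t\pi)_{|\R_-})$.
\end{defi}

A \emph{stationary law} is the law of a stationary process on some probability space. A \emph{discrepancy} between two processes is a jump of some unit in one of them which does not occur in the other.

\section{Stability}\label{sec:stab}

\paragraph{Setup in this section:}
We measure the tails of the weights by
$$H(t)=\int_t^\infty h(s)\,ds,\qquad \bh(t)=\sup_{s\ge t\vee1}h(s),\qquad \bH(t)=\int_t^\infty\bh(s)\,ds .$$
The first assumption consists of the two conditions that \cite{rdl} imposes on the rates.

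\begin{ass}\label{as1}
There are $K,\delta,x^*,a^*,c>0$ such that for all $i$,
\begin{align}
\psi^i(x,a)&\le K &&\text{if } a\le\delta,\label{post}\\
\psi^i(x,a)&\ge c &&\text{if } a\ge a^* \text{ and } |x|\le x^*.\label{doeblin}
\end{align}
\end{ass}

\begin{ass}\label{as2}
One of the following conditions holds.
\begin{itemize}
\item[(M0)] $\int_0^\infty t\,h(t)\,dt<\infty$.
\item[(M1)] $\liminf_{T\to\infty}(\log T)^{-1}\int_0^T\bH(t)\,dt=0$.
\item[(M2)] $\liminf_{T\to\infty}(\log T)^{-1}\int_0^T\bH(t)^2\,dt=0$, and $x\mapsto\sqrt{\psi^i(x,a)}$ is $L$-Lipschitz for all $i$ and $a$.
\end{itemize}
\end{ass}

Condition (M0) is the hypothesis of \cite{rdl} without its requirements on the envelope.

\begin{eks}[Power law weights]
Suppose that $h$ is bounded on $[1,\infty)$. If $h(t)=o(t^{-2})$, then (M1) holds. Next let $\psi^i(x,a)=f^i(x)g^i(a)$ with $g^i$ bounded and $f^i\ge0$ Lipschitz. Then $\sqrt{\psi^i}$ is Lipschitz in $x$ if $\inf f^i>0$, and also if $f^i$ has a Lipschitz derivative. For such rates, (M2) holds as soon as $h(t)=o(t^{-3/2})$.
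\end{eks}

\begin{thm}\label{Stab}
Grant Assumptions \ref{as1} and \ref{as2}.
\begin{enumerate}
\item There is a process $Z$ on $\R$ which is compatible to $\pi$.
\item Let $\check Z$ be a process on $\R_+$ with arbitrary initial ages, and suppose that its initial signal satisfies $\int_t^{t+1}|R_u|\,du\to0$ in probability. Then for every $s\in(0,\infty)$ the laws of $\check Z$ and $Z$ satisfy
$$d_{TV}\big(\check Z_{|(t,t+s]},\,Z_{|(t,t+s]}\big)\to0\quad\text{as }t\to\infty.$$
If (M2) holds, $\bH\in\mathcal L^2$ and $R\in\mathcal L^2$ almost surely, this is also true for $s=\infty$. If (M0) holds and $R\in\mathcal L^1$ almost surely, then $\check Z$ and $Z$, driven by the same PRMs, coincide after an almost surely finite time.
\item Every stationary process driven by $\pi$ equals $Z$ almost surely. In particular, there is exactly one stationary law.
\end{enumerate}
\end{thm}

\begin{rem}
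The last statement of Item 2 can fail without a first moment. Take $N=1$, $\psi=2+\tanh x$, $h_{11}(t)=(1+t)^{-\beta}$ with $3/2<\beta\le2$, and $R=0$. Then $\check Z\le Z$, and $Z-\check Z$ has intensity at least $U_t/\cosh^2X_t$, where $U_t=\int_{-\infty}^0h(t-s)Z(ds)$. The function $U$ is decreasing and almost surely not integrable. By the ergodic theorem and summation by parts, this intensity has an infinite integral. Hence there are infinitely many discrepancies.
\end{rem}

\subsection{Proof of Theorem \ref{Stab}}

We work under Assumption \ref{as1}. The proof has four parts.
\begin{itemize}
\item We synchronize the ages of two processes and construct a stationary law (Lemma \ref{sync} and Proposition \ref{exist}).
\item Under (M1) or (M2), we find time scales on which the initial condition is forgotten (Lemma \ref{scales} and Proposition \ref{forget}).
\item Under (M2), we bound the effect of a local perturbation and deduce a variance bound (Proposition \ref{finite} and Corollary \ref{var}).
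\item We prove pathwise uniqueness (Proposition \ref{path}), from which compatibility follows.
\end{itemize}

Jumps of a unit at an age above $\delta$ are more than $\delta$ apart. By \eqref{post}, its other jumps come from atoms of $\pi^i$ below the level $K$. So for every interval $I$ on which the dynamics run,
\begin{equation}\label{count}
|Z|(I)\le N(1+|I|/\delta)+\sum_i\pi^i(I\times[0,K]).
\end{equation}
A process on $\R_+$ can therefore be constructed jump by jump, and it is pathwise unique and does not explode. Put $\Lambda=4N(1+K+1/\delta)$. Unit intervals contain at most $\Lambda$ jumps on average. Hence the signal left at time $t$ by the earlier jumps,
$$R^{(t),i}_u=\sum_j\int_{s\le t}h_{ij}(t+u-s)Z^j(ds),$$
satisfies
\begin{equation}\label{signal}
\E\int_w^{w+1}|R^{(t)}_u|\,du\le2\Lambda H(w),\qquad w\ge0.
\end{equation}

The first lemma is a variant of the regeneration events of \cite{rdl} that needs no envelope. Let $b\ge a^*\vee1$ satisfy $8NH(b)\le x^*$, let $\ell\ge N(b+1)$ and $v>0$, and put $I_i=(i(b+1)-1,i(b+1)]$. We call a signal $R$ \emph{admissible} if $\int_0^\ell|R|\le v$ and $\int_{I_i}|R|\le x^*/8$ for all $i\le N$. By \eqref{signal}, for every $\eta>0$ we can choose $b$, and then $\ell$ and $v$, so that each $R^{(t)}$ is admissible with probability at least $1-\eta$.

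\begin{lm}\label{sync}
There is $\ve_0=\ve_0(b,\ell,v)>0$ with the following property. Let two processes on $\R_+$ have deterministic admissible signals and arbitrary initial ages, and be driven by the same PRMs. Then with probability at least $\ve_0$ they agree on $(0,\ell]$ and each unit jumps exactly once in this interval. In that event their ages agree after time $\ell$.
\end{lm}

\begin{proof}
Consider the paths on which unit $i$ has a single jump $t_i\in I_i$, for each $i$. That both processes follow such a path has the probability density
$$\prod_i(\lambda^i_{t_i}\wedge\lambda'^i_{t_i})\,\exp\Big(-\int_0^\ell\sum_i\lambda^i_t\vee\lambda'^i_t\,dt\Big).$$
The integral is at most $2L(N\ell+v+NH(0))$. Given $t_1,\dots,t_{i-1}$, these jumps lie at least $b$ before $I_i$, so that $\int_{I_i}(|X^i|+|X'^i|)\le x^*/4+2NH(b)\le x^*/2$. Thus both memories are bounded by $x^*$ on at least half of $I_i$, where both ages of unit $i$ are at least $a^*$. By \eqref{doeblin} the density integrates to at least $(c/2)^Ne^{-2L(N\ell+v+NH(0))}$.
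\end{proof}

The next result uses no moment condition. It is proved in the Appendix.

\begin{prop}\label{exist}
Let $Z$ be a process on $\R_+$ whose initial signal is produced by finitely many earlier jumps, and let $S_n\to\infty$. There is a stationary law whose mean jump rates are the limits of $\E Z^i(0,S_n]/S_n$ along a subsequence.
\end{prop}

From here up to Corollary \ref{var} we assume (M$p$), where $p\in\{1,2\}$. A \emph{state} $\zeta$ consists of a configuration $z$ of jumps on $(-\infty,0]$ and a vector of ages. The process started from $\zeta$ has these initial ages and the signal produced by $z$. Its state $\zeta_t$ at time $t$ consists of all jumps up to $t$, shifted by $\theta^t$, and the ages just after $t$. Define the \emph{load} of a state by
$$\rho(\zeta)=\sup_{r\ge0}\big(|z|[-r,0]/\Lambda-r\big).$$
By \eqref{count}, the new jumps in $[t-r,t]$ number at most $\Lambda(r/2+\Xi_t)$ for all $r$, where $\Xi_t\ge0$ is bounded by one plus the supremum of a Poisson process with negative drift. Consequently
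\begin{equation}\label{load}
\rho(\zeta_t)\le(\rho(\zeta_0)-t/2)_++\Xi_t,\qquad P(\Xi_t>y)\le Ce^{-y/C}.
\end{equation}
For a process on $\R$ we have $\rho(\zeta_t)\le\Xi_t$ in the same way.

Let $T\ge2$. A state is \emph{$T$-regular} if $\rho\le T$. Two states are \emph{$T$-matched} if both are $T$-regular, their ages agree, and their configurations agree on $(-T,0]$. Since $\bh$ is decreasing, summation by parts gives
\begin{align}
|R_t|&\le\Lambda\big(T\bh(t)+\bH(t)\big),\quad t\ge1, &&\text{for a $T$-regular state,}\label{reg}\\
|R_t-R'_t|&\le10\Lambda\bH(t+T/2),\quad t\ge0, &&\text{for $T$-matched states.}\label{match}
\end{align}
For two $T$-regular states, consider the largest probability with which the processes started from them can be coupled so as to be $T$-matched at time $4T$. Let $\gamma(T)$ be its infimum over all such pairs, and put
$$\phi(T)=T\,\bH(T/2)^p.$$
Below we concatenate couplings on successive time intervals. Each is an independent or a maximal coupling, so it can be chosen measurably in the current pair of states. Given the joint past at the start of an interval, each component evolves as the process started from its own state.

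\begin{lm}\label{scales}
For every $\ve>0$ there are arbitrarily large $T$ with $\gamma(T)\ge1/32$ and $\phi(T)\le\ve$.
\end{lm}

\begin{proof}
{\it Step 1.} We have $\gamma(T)>0$ for all large $T$. Indeed, take $b+1=T/N$ and $\ell=4T$. Since $t\bh(t)\to0$, \eqref{reg} shows that the signals of all $T$-regular states are admissible, for some $v=v(T)$. On the event of Lemma \ref{sync}, the states at time $4T$ are $T$-matched.

{\it Step 2.} Put $m=128$. We claim that for large $T$,
\begin{equation}\label{rec}
\gamma(mT)\ge\tfrac3{32}\,e^{-C\phi(T)}\min\{1,32\gamma(T)\}.
\end{equation}
Start from two $mT$-regular states and run the processes independently up to time $2mT$. Divide $(2mT,3mT]$ into $32$ intervals of length $4T$. By \eqref{load}, at the start of each of them both states are $T$-regular with probability at least $3/4$. Whenever they are, we try to make them $T$-matched at the end of the interval, until this has succeeded once. By Lemma \ref{trials}, we succeed with probability at least $\frac38\min\{1,32\gamma(T)\}$.

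After the success we use a maximal coupling up to time $4mT$. By \eqref{match} and Lemma \ref{compare}, the processes then agree with conditional probability at least $\frac12e^{-C\phi(T)}$. By \eqref{load}, the conditional probability that one of the final loads exceeds $mT$ is at most $Ce^{-T/C}$. This is below $\frac14e^{-C\phi(T)}$ for large $T$, because $\phi(T)=o(T)$. If the processes agree and both final loads are at most $mT$, the final states are $mT$-matched. This proves \eqref{rec}.

{\it Step 3.} Put $\phi_k=\phi(m^k)$ and $y_k=\log_+\big(3/(32\gamma(m^k))\big)$. For $k\ge k_0$, these are finite and \eqref{rec} gives $y_{k+1}\le(y_k-1)_++C\phi_k$. Equivalently, $y_k\wedge1\le y_k-y_{k+1}+C\phi_k$. Since $\phi(T)\le4\int_{T/4}^{T/2}\bH^p$, summation yields
$$\sum_{k=k_0}^n(y_k\wedge1+\phi_k)\le y_{k_0}+C\int_0^{m^n}\bH(t)^p\,dt.$$
By (M$p$), the right side is $o(n)$ along a subsequence. So there are infinitely many $k$ with $y_k<1$ and $\phi_k\le\ve$. Finally, $y_k<1$ implies $\gamma(m^k)\ge1/32$.
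\end{proof}

\begin{prop}\label{forget}
For every $\ve>0$ there are arbitrarily large $T$, and $S=S(T)$, such that the processes started from any two $T$-regular states can be coupled so as to be $T$-matched at time $S$ with probability at least $1-\ve$.
\end{prop}

\begin{proof}
Take $T$ from Lemma \ref{scales} and proceed in blocks of length $4T$. If the states at the start of a block are $T$-matched, use a maximal coupling of the block. If they are $T$-regular but not matched, use the coupling that defines $\gamma(T)$. Otherwise let the processes run independently. Let $u_n$ be the probability that the states at time $4nT$ are not $T$-matched. By \eqref{load}, \eqref{match} and Lemma \ref{compare},
$$u_{n+1}\le\tfrac{31}{32}u_n+C\phi(T)^{1/p}+Ce^{-T/C}.$$
Choose $T$ large with $\phi(T)$ small, and then choose $n$ large.
\end{proof}

The states of a stationary process are $T$-regular with probability tending to one as $T\to\infty$. So Proposition \ref{forget} shows that there is only one stationary law. It also shows that under this law, the jumps in a bounded window are independent of $\bigcap_k\sigma(Z_{|(-\infty,k]})$.

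\begin{prop}\label{finite}
Grant (M2). Let $\zeta,\zeta'$ be states of finite load whose configurations agree on $(-\infty,-1]$. The processes started from them can be coupled so that the expected number of discrepancies in $(-1,\infty)$ is at most $C(1+\rho(\zeta)+\rho(\zeta'))$.
\end{prop}

\begin{proof}
Take a large $T$ from Lemma \ref{scales}. Until $T$ is fixed at the end of the proof, no constant depends on it. We again proceed in blocks of length $4T$. Let $\mathcal G_n$ be the joint past at time $4nT$, and put
$$V_n=1+\big(\rho(\zeta_{4nT})+\rho(\zeta'_{4nT})\big)/T .$$

The coupling alternates between \emph{excursions} and \emph{quiet phases}. During an excursion we use the coupling that defines $\gamma(T)$ if both states are $T$-regular, and the independent coupling otherwise. The excursion ends at the first block boundary at which the states are $T$-matched. During a quiet phase we use a maximal coupling of each block. The first block containing a discrepancy is counted as the first block of the next excursion. Excursion number $0$ begins with the block $(-4T,0]$.

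Let $Y_i$ be the number of blocks in excursion $i$, and let $4\sigma_iT$ be its end. If there is no such excursion, put $Y_i=0$ and $\sigma_i=\infty$. Since the states at time $4\sigma_iT$ are $T$-matched, the excursion contains at most $10\Lambda TY_i$ discrepancies, and none of them lies in its last $T$ time units.

{\it Step 1: the length of an excursion.} By \eqref{load}, for large $T$, $\E[V_{n+1}\mid\mathcal G_n]$ is at most $2$ if both states are $T$-regular, and at most $V_n-\frac12$ otherwise. In the first case the excursion ends after the next block with probability at least $1/32$. Hence $(V_n+80)\ql\{\text{the excursion has not ended}\}$ decreases in conditional mean by at least $\frac12$ per block until the excursion ends. The expected number of blocks remaining at time $4nT$ is therefore at most $CV_n$. In particular, $\E Y_0\le CV_0$.

{\it Step 2: the start of an excursion.} Suppose that time $4nT$ belongs to a quiet phase. The ages agree, and the signals differ only through the discrepancies of earlier excursions. Let $q,q'$ be the conditional densities of the next block. Lemma \ref{compare} gives
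$$\|\sqrt q-\sqrt{q'}\|_2\le Cd_n,\qquad d_n=\sum_{i:\,\sigma_i\le n}Y_i\,\kappa_{n-\sigma_i+1},\qquad\kappa_j=T^{3/2}\,\bh(jT).$$
Let $G\ge0$ be a function of the first process. Under a maximal coupling, its expectation on the event of a discrepancy is
$$\int G\,(q-q')_+\le2\,\|\sqrt q-\sqrt{q'}\|_2\Big(\int G^2q\Big)^{1/2},$$
and the same holds for the second process. Together with \eqref{load}, this gives
$$\E\big[V_{n+1}\ql\{\text{the block contains a discrepancy}\}\mid\mathcal G_n\big]\le Cd_nV_n .$$
By Step 1, the expected length of an excursion starting in this block, counted as zero if none starts, is at most $Cd_nV_n$.

{\it Step 3: summation.} Both states are $T$-regular at time $4\sigma_iT$. So \eqref{load} gives $\E[V_{\sigma_i+j-1}\mid\mathcal G_{\sigma_i}]\le4$ for all $j\ge1$. Each excursion is caused by earlier ones only. Summing the bound of Step 2 over $n$, we obtain for every $M$
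$$\sum_{i=1}^{M+1}\E Y_i\le C\sum_{i=0}^M\sum_{j\ge1}\kappa_j\,\E\big[Y_iV_{\sigma_i+j-1};\,\sigma_i<\infty\big]\le C\Big(\sum_{j\ge1}\kappa_j\Big)\sum_{i=0}^M\E Y_i .$$
Now $\sum_j\kappa_j\le2T^{1/2}\bH(T/2)=2\phi(T)^{1/2}$. We can therefore fix $T$ so that the factor in front of the last sum is at most $\frac12$. Then $\sum_{i\ge0}\E Y_i\le2\E Y_0$, which proves the claim.
\end{proof}

\begin{koro}\label{var}
Grant (M2) and let $Z$ be stationary. Let $f:\R\to\R$ be measurable, and suppose that the numbers $f_n=\sup_{(n-1,n]}|f|$ are summable. Then for each $i$,
$$\operatorname{Var}\int f\,dZ^i\le C\sum_nf_n^2 .$$
\end{koro}

\begin{proof}
We may assume that $f$ has bounded support. Put $F=\int f\,dZ^i$ and $\mathcal H_k=\sigma(Z_{|(-\infty,k]})$. Since $F$ is independent of $\bigcap_k\mathcal H_k$, we have
$$\operatorname{Var}F=\sum_k\E M_k^2,\qquad M_k=\E[F\mid\mathcal H_k]-\E[F\mid\mathcal H_{k-1}].$$
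Let $\zeta$ be the state at time $k$, and let $\zeta'$ be a conditionally independent copy given $\mathcal H_{k-1}$. Apply Proposition \ref{finite} to this pair. Let $\nu_d$ be the expected number of discrepancies in $(d-1,d]$, given $(\zeta,\zeta')$. Then $D=\sum_{d\ge0}\nu_d$ has a finite second moment by \eqref{load}. The inequalities of Jensen and Cauchy--Schwarz give
$$\E M_k^2\le\E\Big(\sum_{d\ge0}f_{k+d}\,\nu_d\Big)^2\le\sum_{d\ge0}f_{k+d}^2\,\E[D\nu_d].$$
By stationarity, $\E[D\nu_d]$ does not depend on $k$. Summing over $k$ gives $\operatorname{Var}F\le\E[D^2]\sum_nf_n^2$.
\end{proof}

\begin{prop}\label{path}
Grant Assumption \ref{as2}. If $Z$ and $Z'$ are processes on $\R$ driven by the same PRMs, and $(Z,Z',\pi)$ is stationary, then $Z=Z'$ almost surely.
\end{prop}

\begin{proof}
Let $\Delta_t=R^{(0)}_t-R'^{(0)}_t$ be the difference of the signals left at time $0$. We first show that
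\begin{equation}\label{delta}
\liminf_{n\to\infty}\frac1{\log n}\int_2^n\E|\Delta_t|\,dt=0 .
\end{equation}
Under (M0) or (M1), this follows from $\E|\Delta_t|\le2\Lambda H(t)$. Under (M2), $Z$ and $Z'$ have the same law, so the means of the two signals cancel. Corollary \ref{var} then gives, for $t\ge2$,
$$\E|\Delta_t|\le C\Big(\sum_{j\ge0}\bh(t+j)^2\Big)^{1/2}\le C\big(\bh(t)\bH(t-1)\big)^{1/2}\le Ct^{-1/2}\,\bH(t/2).$$
Hence the integral in \eqref{delta} is at most $C(\log n\int_0^n\bH^2)^{1/2}$, and \eqref{delta} follows.

Let $B$ be the event that there is a discrepancy in $(-1,0]$, and suppose that $P(B)>0$. Choose $b,\ell,v$ so that, with positive probability, $B$ occurs and both signals left at time $0$ are admissible. Let $B'$ be the intersection of $B$ with the event of Lemma \ref{sync}. Then $P(B')>0$. On $B'$ the ages agree after time $\ell$, and the signals left at time $\ell$ differ by $\Delta_{\ell+\cdot}$. By Lemma \ref{compare} and Jensen's inequality,
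$$g_n:=P\big(B,\text{ no discrepancy in }(0,n]\big)\ge P(B')\exp\Big(-\frac L{P(B')}\int_\ell^n\E|\Delta_t|\,dt\Big).$$
By \eqref{delta}, $g_n\ge n^{-1/2}$ for infinitely many $n$. On the other hand, by stationarity, $g_j$ is the probability that the last discrepancy up to time $0$ lies in $(-j-1,-j]$. As in Kac's lemma, it follows that $ng_n\le\sum_{j\le n}g_j\le1$. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Stab}]
{\it Items 1 and 3.} We follow the argument of Yamada and Watanabe \cite{yw}. Proposition \ref{exist} provides a stationary pair $(Z,\pi)$. Let $Z'$ be a conditionally independent copy of $Z$ given $\pi$. The conditional law of $Z_{|(-\infty,t]}$ given $\pi$ depends only on the atoms of $\pi$ up to time $t$. Hence $\pi$ remains a family of PRMs in the filtration generated by $(Z,Z',\pi)$. This triple is stationary, so $Z=Z'$ by Proposition \ref{path}. The conditional law of $Z_{|\R_-}$ given $\pi_{|\R_-}$ is thus a point mass, and by stationarity $Z$ is compatible. The same functional of $\pi$ defines $Z$ on the original space. Any stationary process driven by $\pi$ is jointly stationary with $(Z,\pi)$, so it equals $Z$ by Proposition \ref{path}.

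{\it Item 2.} For $t_0\ge0$, let $\tilde Z$ be the process obtained from $\check Z$ by setting $R$ to zero after time $t_0$. By Lemma \ref{compare},
\begin{equation}\label{off}
P\big(\tilde Z\ne\check Z\text{ on }(t_0,t_1]\big)\le\E\Big[1\wedge L\int_{t_0}^{t_1}|R_u|\,du\Big].
\end{equation}
This tends to zero when $t_0\to\infty$ with $t_1-t_0$ fixed.

Assume (M1) or (M2). Take $T\ge s$ and $S$ from Proposition \ref{forget}, and put $t_0=t+s-S$. The states of $\tilde Z$ and $Z$ at time $t_0$ are $T$-regular except with probability $Ce^{-T/C}$. So their laws on $(t,t+s]$ are within $\ve+Ce^{-T/C}$ of each other, and \eqref{off} gives the convergence. For $s=\infty$, put $t_0=t-S$ and use Lemma \ref{compare} with $p=2$ twice more. Replacing $\check Z$ by $\tilde Z$ on $(t_0,\infty)$ costs at most $\E[1\wedge C(\int_{t_0}^\infty|R|^2)^{1/2}]$. By \eqref{match}, two processes started from $T$-matched states can be made to agree forever, except with probability $C(\int_{T/2}^\infty\bH^2)^{1/2}$. Both errors are small.

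Assume finally (M0), and drive $\tilde Z$ and $Z$ by the same PRMs. For $t\ge t_0$ put $U_t(w)=\int_w^\infty(|R^{(t)}|+|\tilde R^{(t)}|)$. By \eqref{signal},
$$\E U_t(w)\le\omega(w):=4\Lambda\sum_{j\ge0}H(w+j),$$
which is finite and tends to zero as $w\to\infty$. Given $\eta>0$, choose $b,\ell,v$ so that at each time $t\ge t_0$, with probability at least $1-\eta$, both signals are admissible and $U_t(0)\le v$.

Make $n$ successive trials of length $T\ge\ell$, starting at $t_0$. A trial succeeds if the event of Lemma \ref{sync} occurs at its start and the processes agree until its end. When the signals are as above, this has conditional probability at least $\ve_0e^{-Lv}$, whatever $T$ is. After a successful trial that started at time $t$, a further discrepancy has conditional probability at most $LU_t(T)$. By Lemma \ref{trials},
$$P\big(\tilde Z\ne Z\text{ on }(t_0+nT,\infty)\big)\le\eta+\frac{e^{Lv}}{n\ve_0}+nL\,\omega(T).$$
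Choosing $n$ and then $T$ makes this at most $3\eta$, uniformly in $t_0$. Now \eqref{off} gives the convergence, and with $t_1=\infty$ it gives the eventual coupling when $R\in\mathcal L^1$.
\end{proof}

\section{Coexistence of stationary regimes}\label{sec:coex}

We now show that (M1) and (M2) are optimal, already for one neuron with a bounded rate and a hard refractory period.

\begin{thm}\label{Coex}
Let $p\in\{1,2\}$ and $N=1$. There are a bounded rate function $\psi$ and a bounded, decreasing, integrable weight function $h\ge0$ with the following properties.
\begin{enumerate}
\item Assumption \ref{as1} holds, and $\psi$ and $\psi^{1/p}$ are Lipschitz in $x$, uniformly in $a$.
\item $\int_0^T\bH(t)^p\,dt=O(\log T)$ and $h(t)=O\big(t^{-1-1/p}(\log t)^{1/p}\big)$.
\item There are two stationary laws with different mean jump rates.
\end{enumerate}
\end{thm}

These examples satisfy every hypothesis of the stability theorem of \cite{rdl} except the first moment condition. The case $p=1$ also shows that the condition on $\sqrt{\psi^i}$ cannot be removed from (M2). Combining Theorems \ref{Stab} and \ref{Coex} gives an exact criterion.

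\begin{koro}\label{iff}
Let $p\in\{1,2\}$ and let $\varphi$ be a positive function on $\R_+$. Consider the systems that satisfy Assumption \ref{as1}, for which $(\psi^i)^{1/p}$ is Lipschitz in $x$ uniformly in $a$, and for which $\int_0^T\bH^p=O(\varphi(T))$. All of them have a unique stationary law if and only if
$$\liminf_{T\to\infty}\frac{\varphi(T)}{\log T}=0 .$$
\end{koro}

\begin{rem}
In terms of pointwise bounds, $h(t)=o(t^{-1-1/p})$ guarantees stability and $h(t)=O(t^{-1-1/p}(\log t)^{1/p})$ does not. We do not decide whether $h(t)=O(t^{-1-1/p})$ guarantees it. Our rate function vanishes for some memories at ages up to $10$, and we make no claim of sharpness for the smaller class of rates that are bounded away from zero.
\end{rem}

\subsection{Proof of Theorem \ref{Coex}}

The neuron will fire spontaneously only at ages above $10$. It fires earlier only if some window of its past contains more jumps than spontaneous firing can produce. Sparse firing therefore persists forever. We show that dense firing can persist as well, because the long windows restart it after each interruption.

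\paragraph{The parameters.}
Put $T_0=10$, let $T_1$ be a large multiple of $10$, and put $T_{k+1}=T_k^4$ for $k\ge1$. Put $r_k=20000\,(\log T_k)/T_k$ for $k\ge1$, and choose $r_0\ge1$ large after $T_1$. Define
$$w_k=r_k^{1/p}/T_k,\qquad h=\sum_{k\ge0}w_k\ql_{[0,T_k]} .$$
For large $T_1$ and $r_0$ we have $r_k\le1$ for $k\ge1$, $T_1e^{-r_0}\le1/4$, and
\begin{equation}\label{sep}
\sum_{j>k}w_jT_j=\sum_{j>k}r_j^{1/p}\le w_k/2\qquad\text{for all }k\ge0 .
\end{equation}
On $(T_{k-1},T_k]$ it follows that $h\le2w_k$ and $\bH\le2r_k^{1/p}$. Since $\sum_{j\le k}r_jT_j=O(\log T_{k-1})$, Item 2 holds.

Let $f(u)=\min\{1,(10u-1)_+\}$. For integers $0\le n_k\le T_k$ put
$$g\Big(\sum_kw_kn_k\Big)=\sum_kr_k^{1/p}f(n_k/T_k).$$
Suppose that two such sequences first differ at index $k$, by $d\ge1$. By \eqref{sep}, the arguments of $g$ differ by at least $w_kd/2$, and the values by at most $10w_kd+w_k/2$. So $g$ is well defined and $21$-Lipschitz. Extend it to a bounded nonnegative Lipschitz function on $\R$, and put
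$$\psi(x,a)=g(x)^p\,\ql\{a>1\}+\ql\{a>10\}.$$
Item 1 is then clear. Jumps are more than one time unit apart, so $n_k(t)=Z[t-T_k,t)$ is at most $T_k$. Since $X_t=\sum_kw_kn_k(t)$, we have $g(X_t)=\sum_kr_k^{1/p}f(n_k(t)/T_k)$.

\paragraph{The sparse regime.}
If all gaps between jumps exceed $10$, then $n_k(t)\le T_k/10$ for all $k$, and so $g(X_t)=0$. Hence the stationary renewal process whose gaps are $10$ plus a standard exponential variable is a stationary solution. Its mean rate is $1/11$.

\paragraph{The dense regime.}
Call a jump \emph{linked} if it comes at most $2$ time units after the previous one. Call a time $t$ \emph{idle} if there is no linked jump in $[t-2,t)$, and let $\iota(s,t)$ be the Lebesgue measure of the idle times in $(s,t)$. Let $\mathcal C_k$ be the class of point processes whose jumps are more than $1$ apart and whose intensity, for $t>0$, satisfies
\begin{align*}
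\lambda_t&\ge1&&\text{if }A_t>10,\\
\lambda_t&\ge r_j&&\text{if }A_t>1\text{ and }n_j(t)\ge T_j/5,\quad 0\le j\le k .
\end{align*}
Our process belongs to every $\mathcal C_k$. Put $\ve_k=(1-2^{-k})/10$, and
$$\alpha_0=\tfrac34,\qquad\alpha_k=\alpha_{k-1}-2/T_k-4T_1^{-2^k}.$$
For large $T_1$, all $\alpha_k$ are at least $1/2$.

\begin{lm}\label{survive}
Let a process in $\mathcal C_k$ have a linked jump at a stopping time $\sigma\ge0$. With conditional probability at least $\alpha_k$,
$$\iota(\sigma,\sigma+t)\le\ve_kt\qquad\text{for all }t\le T_{k+1}.$$
\end{lm}

\begin{proof}
After a linked jump we have $n_0\ge2$ at all ages up to $2$. So the next jump is linked with probability at least $1-e^{-r_0}$. A chain of $T_1$ further linked jumps lasts at least $T_1$, and this proves the case $k=0$.

Let $k\ge1$ and assume the claim for $k-1$. Take $\sigma=0$, and write $T=T_k$ and $r=r_k$. Modify the process from the first time $t\ge T$ at which $n_k(t)<T/5$, by giving it the intensity $r_0\ql\{A>1\}$ from then on. The modified process belongs to $\mathcal C_{k-1}$, and its intensity is at least $r$ whenever $t>T$ and $A_t>1$. We analyze this process, and show at the end that the modification has not been used.

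A \emph{run} starts at a linked jump. It is stopped as soon as its idle time would exceed the fraction $\ve_{k-1}$ of its length, and at the latest after time $T$. It is \emph{complete} if it reaches length $T$. By induction, each run is complete with conditional probability at least $\alpha_{k-1}\ge1/2$. The first run starts at time $0$. After each run we wait for the next linked jump and start a new run there.

Suppose that the first run is complete. Let $W_n$ be the total time spent waiting between the $n$th complete run and the next one. Divide each wait into slots of length $13$. With conditional probability at least $1-e^{-1}$, there is a jump in the first $11$ time units of a slot. With conditional probability at least $1-e^{-r}$, it is followed by a linked jump. So each slot starts a complete run with conditional probability at least $r/8$. Thus $W_n/13$ is conditionally dominated by a geometric variable with parameter $r/8$. With $\beta=r/500$, this gives $\E[e^{\beta W_n}\mid\text{past}]\le2$. Since $\beta T=40\log T$ and $\log T=4^{k-1}\log T_1$, we obtain
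\begin{align*}
P\big(W_n>T/10\text{ for some }n\le T^3\big)&\le2/T,\\
P\big(W_1+\dots+W_n>2^{-k}nT/10\text{ for some }n\big)&\le\sum_{n\ge1}\big(2T_1^{-2^k}\big)^n\le4T_1^{-2^k}.
\end{align*}
With probability at least $\alpha_k$, the first run is complete and neither event occurs. We work on this event.

If $n$ complete runs have ended by time $t$, then $nT\le t$, and the waits before $t$ add up to at most $2^{-k}t/10$. The runs contribute at most $\ve_{k-1}t$ to the idle time. Hence $\iota(0,t)\le\ve_kt$.

Now let $T\le t\le T_{k+1}=T^4$, and consider the window $[t-T,t)$. It overlaps the waits of at most one $W_n$, with $n\le T^3$, and these take at most $T/10$. The runs that meet it start in $[t-2T,t]$, so they contribute at most $2\ve_{k-1}T\le T/5$ to its idle time. At least $7T/10$ of the window is therefore not idle. This gives $2n_k(t)+2\ge7T/10$, and so $n_k(t)\ge T/5$. The modified and the original process thus coincide up to time $T_{k+1}$.
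\end{proof}

Start the process from two jumps at times $-2$ and $0$. By Lemma \ref{survive}, with probability at least $1/2$ it has at least $\frac9{20}T_k-1$ jumps in $(0,T_k]$, for each $k\ge1$. Proposition \ref{exist} with $S_k=T_k$ yields a stationary law with mean rate at least $9/40>1/11$. This proves Theorem \ref{Coex}. \qed

\section{Appendix}

\subsection{Proofs}

\begin{proof}[Proof of Proposition \ref{exist}]
Count the initial jumps as jumps of $Z$; this only changes the constants in \eqref{count} and \eqref{signal}. Let $\mu_n$ be the law of $\theta^UZ$, where $U$ is independent and uniform on $[0,S_n]$. On a fixed bounded window we may ignore the values of $U$ for which the shifted window meets the negative axis, since their weight tends to zero.

{\it Step 1: uniform bounds.} Write $h$ as a bounded function with compact support plus a function with small integral. Since $\lambda^i_t\le L(1+\int h(t-s)|Z|(ds))$, \eqref{count} shows that the intensities are uniformly integrable:
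\begin{equation}\label{ui}
\lim_{M\to\infty}\sup_{t\ge0}\E\int_t^{t+1}\lambda^i_u\,\ql\{\lambda^i_u>M\}\,du=0 .
\end{equation}
Next, apply Lemma \ref{sync} to two copies of $Z$, on successive intervals of length $\ell$. Lemma \ref{trials} gives
\begin{equation}\label{ages}
\lim_{M\to\infty}\sup_{t\ge0}P\big(Z^i(t,t+M]=0\big)=0 .
\end{equation}

{\it Step 2: compactness.} Fix a bounded window. Let $d\omega$ be the finite measure on its configurations with respect to which a Poisson process has a constant density, normalized to give mass one to the empty configuration. By \eqref{ui}, outside an event of small probability, all jumps in the window come from atoms of $\pi$ below a level $M$. The expected number of subconfigurations of these atoms that belong to a set $B$ is $\int_BM^{|\omega|}d\omega$, where $|\omega|$ is the number of points. As $M^{|\omega|}$ is integrable, the laws on the window are uniformly absolutely continuous. By the Dunford--Pettis theorem and a diagonal argument, a subsequence of $(\mu_n)$ converges setwise on every bounded window to a law $\mu$. This law is shift invariant. The moment bounds from \eqref{count} carry over to $\mu$, and the mean rates converge. By \eqref{ages}, the ages are finite under $\mu$.

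{\it Step 3: the intensity.} Let $s<t$, and let $B$ be an event that depends on a bounded window before $s$. We pass to the limit in
$$\E\big[\ql_BZ^i(s,t]\big]=\E\Big[\ql_B\int_s^t\psi^i(X^i_u,A^i_u)\,du\Big].$$
The left side converges by uniform integrability. On the right, replace the weights by $h_{ij}\ql_{[0,M]}$, truncate the rate at $M$, and multiply it by $\ql\{A^i_u\le M\}$. The result is a bounded functional of a bounded window, so its expectation converges. By the Lipschitz condition, \eqref{ui} and \eqref{ages}, the error tends to zero as $M\to\infty$, uniformly in $n$. For the same reasons it tends to zero under $\mu$. Hence under $\mu$, unit $i$ has intensity $\lambda^i_t=\psi^i(X^i_t,A^i_t)$. By absolute continuity, distinct units have no common jumps.

Finally we use Poisson inversion, as in \cite{bm}. Give each jump of unit $i$ at a time $t$ an independent uniform mark in $[0,\lambda^i_t]$, and add the atoms of an independent PRM that lie above the graph of $\lambda^i$. The resulting measures $\pi^i$ have compensator $dt\,dz$ and no common jump times, so they are independent PRMs. They drive $Z$, and $(Z,\pi)$ is stationary.
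\end{proof}

\subsection{Results about counting processes}

Both of the following lemmas are elementary. The second part of the first one is the usual Hellinger estimate, used for chains in \cite{jop}.

\begin{lm}\label{compare}
Grant \eqref{post}. Let two processes on $\R_+$ have the same initial ages and deterministic signals $R,R'$. For $S>0$ put $D_p=\int_0^S|R_t-R'_t|^p\,dt$.
\begin{enumerate}
\item If they are driven by the same PRMs, they agree on $(0,S]$ with probability at least $e^{-LD_1}$.
\item If the functions $\sqrt{\psi^i}$ are $L$-Lipschitz in $x$, the densities $q,q'$ of their laws on $(0,S]$ satisfy $\int\sqrt{qq'}\ge e^{-L^2D_2/2}$. In particular, $\|\sqrt q-\sqrt{q'}\|_2\le LD_2^{1/2}$.
\end{enumerate}
In case $p\in\{1,2\}$ of this list, a maximal coupling makes them agree on $(0,S]$ with probability at least $\max\{1-CD_p^{1/p},\frac12e^{-CD_p}\}$. This bound also holds for $S=\infty$.
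\end{lm}

\begin{proof}
Along a common path the ages agree and $X-X'=R-R'$. So the first discrepancy occurs at a rate of at most $L|R_t-R'_t|$, which proves Item 1.

Regard the intensities as functionals of the path. The density $q$ is the product of the intensities at the jumps, multiplied by $\exp(-\int_0^S\sum_i\lambda^i_t\,dt)$. Therefore
$$\sqrt{qq'}=q^*\exp\Big(-\frac12\int_0^S\sum_i\Big(\sqrt{\lambda^i_t}-\sqrt{\lambda'^i_t}\Big)^2dt\Big)\ge q^*e^{-L^2D_2/2},$$
where $q^*$ is the density that belongs to the intensities $\sqrt{\lambda^i\lambda'^i}$. These satisfy \eqref{post}, so there is no explosion and $\int q^*=1$. This proves Item 2.

For $p=2$, the final bound follows from $d_{TV}^2\le1-(\int\sqrt{qq'})^2$. The distance on $(0,\infty)$ is the limit of the distances on $(0,S]$.
\end{proof}

\begin{lm}\label{trials}
Consider $n$ successive trials. Before each of them, a certain favourable event has probability at least $1-\eta$. Suppose that on this event, if no earlier trial has succeeded, the trial succeeds with conditional probability at least $\ve$. Then the probability $Q$ that some trial succeeds satisfies
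$$Q\ge(1-\eta)\frac{n\ve}{1+n\ve}\ge1-\eta-\frac1{n\ve}.$$
\end{lm}

\begin{proof}
Each trial is the first successful one with probability at least $\ve(1-\eta-Q)$. Hence $Q\ge n\ve(1-\eta-Q)$.
\end{proof}

\end{document}
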